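\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\repel}{\textnormal{\textsc{Repel}}}
\newcommand{\run}{\textnormal{\textsc{Run}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\indeg}{\operatorname{in}}
\newcommand{\outdeg}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}

\title{A tight bound for the exploration of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

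\maketitle

\begin{abstract}
We consider the problem of Deng and Papadimitriou (1990) of exploring an unknown strongly connected directed graph. We give a deterministic algorithm that needs $O(d^2m)$ edge traversals on every graph with $m$ edges and deficiency $d\geq 1$. This matches a lower bound of Koutsoupias and shows that the worst-case cost of the problem is $\Theta(d^2m)$. It also lowers the best known competitive ratio from $O(d^8)$ to $O(d^2)$, and it extends to arbitrary non-negative edge weights. The algorithm maintains at most $4d$ virtual pebbles and prefers to resume exploration far away from them. The analysis charges its relocations to potentials carried by these pebbles.
\end{abstract}

\section{Introduction}

In online graph exploration, an agent has to traverse a graph of which it has no map. For undirected graphs, Kalyanasundaram and Pruhs~\cite{KP} asked whether all vertices can be visited at a cost within a constant factor of the optimum. Baligács, Disser, Heinrich, and Schweitzer~\cite{BDHS} proved this for every class with an excluded minor, and Baligács, Coester, and Zbysiński~\cite{BCZ} recently proved it for all graphs. We study the other classical problem of the area, in which the edges are one-way. It was posed by Deng and Papadimitriou in 1990~\cite{DP}.

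The input is a strongly connected directed multigraph $G=(V,E)$ with $m$ edges, weights $w\colon E\to\mathbb{R}_{\geq0}$, and a start vertex $r$. We write $W:=\sum_{e\in E}w(e)$. In the original formulation all weights are $1$, so that $W=m$. The agent recognizes vertices it has visited and can tell apart the outgoing edges of its current vertex. It learns the end vertex and the weight of an edge only by traversing it, and every traversal costs the weight of the edge. To \emph{explore} $G$, the agent must traverse all edges and return to $r$.

Let $\opt(G)$ be the minimum weight of a closed walk that contains every edge. An algorithm is \emph{$\alpha$-competitive} on a class of graphs if its cost is at most $\alpha\cdot\opt(G)$ for every graph $G$ of the class and every start vertex. Deng and Papadimitriou showed that no constant $\alpha$ works for all directed graphs, and that the difficulty is governed by the \emph{deficiency}
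\[
d:=\sum_{v\in V}\max\{0,\ \indeg(v)-\outdeg(v)\},
\]
where $\indeg$ and $\outdeg$ denote the in-degree and the out-degree. This is the minimum number of edges whose addition makes $G$ Eulerian. Replacing each added edge by a path of $G$ shows that
\begin{equation}\label{eq:opt}
W\leq\opt(G)\leq(d+1)W.
\end{equation}

Their work raised the following question: \emph{How many edge traversals are needed to explore a graph with $m$ edges and deficiency $d$?} They proved an upper bound of $d^{O(d)}m$ and reported a lower bound of $\Omega(d^2m)$ for deterministic algorithms due to Koutsoupias (see also~\cite{AH}). Albers and Henzinger~\cite{AH} improved the upper bound to $d^{O(\log d)}m$. In 2005, Fleischer and Trippen~\cite{FT} obtained the first polynomial bound, a competitive ratio of $O(d^8)$. To our knowledge, this has remained the best guarantee in terms of $d$. We close the gap by showing that the lower bound of Koutsoupias is tight.

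\paragraph{Our results.}
Our main result concerns a new algorithm, $\repel$, which is defined in Section~\ref{sec:alg}. It is deterministic, runs in polynomial time, and needs no knowledge of $d$, $m$, or $W$.

\begin{theorem}\label{thm:main}
$\repel$ explores every strongly connected directed graph of deficiency $d$ and total weight $W$ at a cost of at most $(68d^2+13d+4)\,W$.
\end{theorem}

By \eqref{eq:opt}, this improves the competitive ratio of Fleischer and Trippen.

\begin{corollary}\label{cor:ratio}
For every $d\geq1$, $\repel$ is $O(d^2)$-competitive on weighted graphs of deficiency at most $d$.
\end{corollary}

The cost bound of Theorem~\ref{thm:main} also holds in the directed version of the model of Kalyanasundaram and Pruhs, which we call the \emph{vertex model}. There, the agent sees the end vertices and weights of all edges leaving a visited vertex, and it only has to visit all vertices and return. To keep the paper self-contained, we include a proof of Koutsoupias's bound in a form that covers both models.

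\begin{theorem}[cf.\ Koutsoupias, reported in~\cite{DP}]\label{thm:lower}
Let $d\geq9$ and $m\geq d^2$. For every deterministic algorithm in the vertex model, there is an unweighted strongly connected graph with $m$ edges and deficiency at most $d$ on which its cost is at least $\lfloor d/9\rfloor^2\,m/2$.
\end{theorem}

For $d<9$, a directed cycle gives the lower bound $m$. We thus obtain the answer to the question above.

\begin{corollary}\label{cor:tight}
Let $d\geq1$ and $m\geq d^2$. In both models, the optimal worst-case cost of a deterministic algorithm on unweighted graphs with $m$ edges and deficiency at most $d$ is $\Theta(d^2m)$.
\end{corollary}

Corollary~\ref{cor:tight} determines the worst-case cost. We do not determine the optimal competitive ratio, which now lies between $\Omega(d)$ and $O(d^2)$.

\paragraph{Related work.}
Deng and Papadimitriou~\cite{DP} showed that the optimal competitive ratio on Eulerian graphs is $2$. Albers and Henzinger~\cite{AH} proved that several natural strategies need $2^{\Omega(d)}m$ or $d^{\Omega(\log d)}m$ traversals. Kwek~\cite{Kwek} gave a depth-first strategy with $O(d|V|^2+m)$ traversals, which is efficient on dense graphs. For the vertex model, Foerster and Wattenhofer~\cite{FW} showed that the optimal ratio against a shortest tour through all vertices is $\Theta(|V|)$.

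In undirected graphs, all edges can be traversed at cost $2W$ by depth-first search, so the interest there lies in visiting the vertices. Before the general solution~\cite{BCZ}, constant ratios were found for planar graphs~\cite{KP}, graphs of bounded genus~\cite{MMS}, and minor-free graphs~\cite{BDHS}. Baligács~\cite{Bal} and Klimm~\cite{Klimm} gave the first sublogarithmic ratios for general graphs. These results rely on the agent being able to retrace its steps.

Two of our ingredients are taken from~\cite{DP,AH}. A closed trail of new edges is spliced into the trail that the agent is following, as in the Eulerian case. All other trails of new edges are joined into at most $d$ trails that grow backwards. The form of our selection rule and the telescoping in its analysis resemble the work function algorithm~\cite{WFA}, and sums of distances are familiar potentials for server problems~\cite{CDRS}. Our contribution is the way unfinished work is stored, so that it always begins at a pebble, together with the selection rule and the potentials based on these pebbles.

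\section{The online exploration problem on directed graphs}

This section contains the proof of Theorem~\ref{thm:main}. We first define the algorithm, then describe how its state changes between two relocations, and finally bound the cost of the relocations.

\subsection{The algorithm \texorpdfstring{$\repel$}{Repel}}\label{sec:alg}

An edge is \emph{explored} once it has been traversed. A visited vertex is \emph{finished} if all its outgoing edges are explored. Let $K$ be the graph on $V$ formed by the explored edges. We say that $u$ \emph{reaches} $v$ if $K$ contains a path from $u$ to $v$, and we write $R(u)$ for the set of vertices that $u$ reaches. For $v\in R(u)$, let $\rho(u,v)$ be the distance from $u$ to $v$ in $K$. The agent's own walk gives the following fact, which we use throughout.

\begin{observation}\label{obs:reach}
Every visited vertex reaches the current position of the agent.
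\end{observation}

A \emph{trail} is a walk without repeated edges. An \emph{empty} trail consists of a single vertex, and $PQ$ denotes the concatenation of $P$ and $Q$. The algorithm maintains a list of \emph{chains}, which is initially empty. For chain $j$, it stores
\begin{itemize}
\item a trail $C_j$ from a vertex $t_j$ to a vertex $s_j$,
\item a prefix $N_j$ of $C_j$, whose last vertex we call $a_j$, and
\item a trail $I_j$ starting at $t_j$, whose last vertex we call $b_j$.
\end{itemize}
The trails $N_j$ and $I_j$ still have to be searched for unfinished vertices. The former is the new part of $C_j$, and the latter is the remainder of a search that was interrupted at $t_j$.

Let $u_j$ be the first vertex along $C_j$ that lies in $R(s_j)$. All later vertices of $C_j$ lie in $R(s_j)$ as well. Hence, the edges of $N_j$ that start in $R(s_j)$ form a suffix $N_j^*$ of $N_j$. If $N_j^*$ is non-empty, it starts at $u_j$.

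\begin{definition}\label{def:pebbles}
A \emph{task} is a non-empty trail of the form $I_j$ or $N_j^*$. Every chain $j$ has two \emph{front pebbles}, located at $t_j$ and $u_j$, and two \emph{rear pebbles}, located at $a_j$ and $b_j$. We use the same symbol for a pebble and its location, and we set
\[
F(v):=\sum_{\text{pebbles }p}\rho(p,v).
\]
\end{definition}

In particular, every task starts at a front pebble.

The algorithm alternates between \emph{runs} and \emph{relocations} (Algorithms~\ref{alg:repel} and~\ref{alg:run}). During a run, the agent follows a trail $S$. At an unfinished vertex, it takes unexplored edges until it gets stuck. If this happens at a different vertex, the agent does not go back. It stores the rest of $S$ and takes over the interrupted search at its new position (Figure~\ref{fig:swap}). When the run ends, the agent relocates to a task that is close to itself and far from the pebbles.

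\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\repel(r)$}\label{alg:repel}
$\run(\text{the empty trail at }r)$\;
\While{the current position $y$ reaches the start vertex of some task}{
 among these tasks, select a task $S$ whose start vertex $x$ maximizes $F(x)-\rho(y,x)$\label{l:select}\;
 traverse a shortest path in $K$ from $y$ to $x$\label{l:move}\;
 remove the edges of $S$ from the trail $I_j$ or $N_j$ that contains them, so that this trail now ends at $x$\label{l:take}\;
 $\run(S)$\;
}
traverse a shortest path in $K$ to $r$\;
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\run(S)$}\label{alg:run}
\While{the current position $v$ is unfinished or $S$ is non-empty}{
 \eIf{$v$ is finished}{
  traverse the first edge of $S$ and remove it from $S$\label{l:scan}\;
 }{
  traverse unexplored edges until the current position $z$ is finished, and let $P$ be the traversed trail from $v$ to $z$\label{l:explore}\;
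  \eIf{$z=v$}{
   $S\gets PS$\;
  }{
   \If{no chain $j$ has $t_j=z$}{
    create a chain $j$ for which $C_j$, $N_j$, and $I_j$ are the empty trail at $z$\;
   }
   choose a chain $j$ with $t_j=z$\;
   set $C_j\gets PC_j$ and $N_j\gets PN_j$, and swap $S$ with $I_j$\label{l:swap}\;
  }
 }
}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth, vtx/.style={circle,draw,inner sep=0,minimum size=15pt}]
\foreach \sh/\la/\lb/\lc/\ld in {0/S/P/N_j/I_j, 6.5/I_j/N_j/N_j/S}{
\begin{scope}[xshift=\sh cm]
\node[vtx] (v) at (0,1.4) {$v$};
\node[vtx] (z) at (1.5,0) {$z$};
\draw[->] (v) -- node[above]{$\la$} (3.8,1.4);
\draw[->,very thick] (v) -- node[below left]{$\lb$} (z);
\draw[->] (z) -- node[above]{$\lc$} (3.8,0.4);
\draw[->] (z) -- node[below]{$\ld$} (3.8,-0.5);
\end{scope}}
\end{tikzpicture}
\caption{The trails before (left) and after (right) line~\ref{l:swap} of $\run$. The vertex $t_j$ changes from $z$ to $v$, and the agent stays at $z$. The multiset of the last vertices of $S$, $N_j$, and $I_j$ does not change.}\label{fig:swap}
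\end{figure}

After the swap, $S$ again starts at the position of the agent and $I_j$ again starts at $t_j$. By Observation~\ref{obs:reach}, all distances needed in line~\ref{l:select} of $\repel$ are defined. They can be found with one shortest-path computation from $y$ and one from each pebble.

\subsection{Key properties of \texorpdfstring{$\repel$}{Repel}}

The deficiency enters the analysis only through the following counting argument, which is standard~\cite{DP,AH}.

\begin{lemma}\label{lem:chains}
The trails $C_j$ are pairwise edge-disjoint, and at most $d$ chains are created.
\end{lemma}

\begin{proof}
Every trail $P$ in line~\ref{l:explore} of $\run$ consists of previously unexplored edges, and it is either closed or prepended to exactly one $C_j$. This gives the first claim.

Suppose that a chain is about to be created at $z$, and let $k$ be the number of existing chains with $s_j=z$. The explored edges are partitioned into closed trails, the trails $C_j$, none of which starts at $z$, and the trail $P$, which ends at $z$ and starts elsewhere. Thus, the explored edges entering $z$ outnumber those leaving $z$ by $k+1$. Since $z$ is finished, $k+1\leq\indeg(z)-\outdeg(z)$. The vertices $s_j$ never change, so summing over $z$ gives the second claim.
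\end{proof}

\begin{lemma}\label{lem:correct}
$\repel$ explores $G$ with at most $2m$ relocations, and its runs have total cost at most $2W$.
\end{lemma}

\begin{proof}
Call an explored edge \emph{pending} if it has not yet been traversed in line~\ref{l:scan} of $\run$. The following holds between runs and between the iterations of a run.
\begin{enumerate}[(i)]
\item The trails $S$, $N_j$, and $I_j$, taken over all $j$, partition the pending edges.
\item Each of the trails $S$ and $I_j$ lies within a strongly connected component of $K$.
\end{enumerate}
Every operation clearly preserves (i). For (ii), note that every vertex of $N_j^*$ reaches $s_j$ and is reached by $s_j$. Apart from selecting such a task, the algorithm only shortens the trails in (ii), exchanges them, or prepends closed trails to them.

By (i), the runs traverse each edge at most once in line~\ref{l:explore} and at most once in line~\ref{l:scan}. They therefore cost at most $2W$. Every run after the first traverses an edge, so there are at most $2m$ relocations.

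Let $y$ be the position of the agent when the loop of $\repel$ ends, and suppose that some $v\in R(y)$ is unfinished. Runs end at finished vertices, so $v\neq y$, and the agent has left $v$ along some edge $e$. As $v$ has never been finished, $e$ is pending. If $e$ lies on $I_j$, then $y$ reaches $t_j$ by (ii). If $e$ lies on $N_j$, then $v\in R(y)\subseteq R(s_j)$, so $e$ lies on $N_j^*$, and $y$ reaches $u_j$ via $v$ and $s_j$. In both cases $y$ reaches the start of a task, a contradiction. Hence, all vertices of $R(y)$ are finished, and no edge of $G$ leaves $R(y)$. Strong connectivity gives $R(y)=V$. So all edges are explored, and the agent can return to $r$.
\end{proof}

It remains to bound the cost of the relocations. We may assume that there is at least one, and hence $d\geq1$.

For the analysis, we extend the notation in two ways. First, we set $\rho(u,v):=W$ if $u$ does not reach $v$. Second, we let all $4d$ pebbles of the chains $1,\dots,d$ exist from the start. Until its chain is created, a pebble is located at a dummy point $\bot$, with $R(\bot):=\emptyset$ and $\rho(\bot,v):=W$ for all $v\in V$. This adds the same amount to all values of $F$, so it does not affect the selection in line~\ref{l:select}. Since shortest paths have weight at most $W$, we have
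\[
0\leq\rho\leq W,\qquad 0\leq F\leq 4dW,\qquad \rho(p,v)\leq\rho(p,u)+\rho(u,v)
\]
for all $p\in V\cup\{\bot\}$ and $u,v\in V$. Moreover, exploring an edge never increases a value of $\rho$.

A \emph{step} is the period between two consecutive selections. It begins just before one execution of line~\ref{l:select} of $\repel$ and ends just before the next. When we consider a step, plain symbols refer to its beginning and primed symbols to its end. Thus, the agent relocates from $y$ to $x$, performs a run from $x$ to $y'$, and is then about to relocate to $x'$. A pebble moves from $p$ to $p'$. We write $L$ for the cost of the run. By Observation~\ref{obs:reach}, every pebble $p\neq\bot$ reaches $y$ and therefore $x$.

We begin with the front pebbles. The trail $C_j$ changes only by prepending edges, and $R(s_j)$ only grows. Hence, both front pebbles of chain $j$ only move backwards along $C_j$. For a front pebble $p$, let $\lambda_p$ be the weight of the part of $C_j'$ along which it moves in the step, with $\lambda_p:=0$ if $p=\bot$. Then
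\begin{equation}\label{eq:front}
R(p)\subseteq R'(p')\qquad\text{and}\qquad\rho'(p',v)\leq\rho(p,v)+\lambda_p\quad\text{for all }v\in V.
\end{equation}
Let $\lambda$ be the sum of $\lambda_p$ over all front pebbles, and let $\Delta_p$ be the total weight of the edges of $G$ that start in $R'(p')\setminus R(p)$. For a fixed front pebble, these vertex sets are disjoint for different steps. Together with Lemmas~\ref{lem:chains} and~\ref{lem:correct}, this gives
\begin{equation}\label{eq:budgets}
\sum_{\text{steps}}L\leq2W,\qquad\sum_{\text{steps}}\lambda\leq2W,\qquad\sum_{\text{steps}}\Delta_p\leq W .
\end{equation}

\begin{lemma}\label{lem:near}
Consider a step and a front pebble $p\neq\bot$.
\begin{enumerate}[a)]
\item We have $R'(p')=R'(p)$.
\item If $v$ lies on the run or in $R'(p')\setminus R(p)$, then $\rho'(x,v)\leq L+\Delta_p$.
\item If $p$ is located at $x$, then $\rho'(x,p')\leq L+\Delta_p$.
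\end{enumerate}
\end{lemma}

\begin{proof}
a) In $K'$, the vertex $p'$ reaches $p$ along the chain. Conversely, if $p$ is the pebble $t_j$, then $p'=p$ or $p'$ lies on the run, and $p$ reaches the run via $x$. If $p$ is the pebble $u_j$, then it reaches $p'$ via $s_j$.

b) The claim is clear for vertices on the run. Let $v\in R'(p')\setminus R(p)$. By a), there is a simple path from $p$ to $v$ in $K'$. Let $e$ be its last edge that starts in $R(p)$. Then $e$ ends outside $R(p)$, so it is not an edge of $K$ and was explored by the run. The edges after $e$ are distinct and start in $R'(p')\setminus R(p)$. Following the run through $e$ and then the rest of the path costs at most $L+\Delta_p$.

c) Suppose that $p'$ does not lie on the run, so that in particular $p'\neq x=p$. Then $p$ is a pebble $u_j$, and $p'$ precedes it on the old trail $C_j$. By the definition of $u_j$, we have $p'\notin R(s_j)=R(p)$. Therefore, b) applies to $v=p'$ in all cases.
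\end{proof}

An individual rear pebble may jump arbitrarily. As a multiset, however, the rear pebbles behave as if a single one moved from the end of the run to its start.

\begin{lemma}\label{lem:rear}
In every step and for every $v\in V$, we have
\[
\sum_{\textup{rear pebbles }q}\rho'(q',v)\ \leq\sum_{\textup{rear pebbles }q}\rho(q,v)\ +\ \rho'(x,v)-\rho'(y',v).
\]
If no chain is created in the step, then $x\in R'(y')$.
\end{lemma}

\begin{proof}
Let $B$ be the multiset of the locations of the $2d$ rear pebbles at the beginning of the step. During the run, consider the multiset formed by their current locations and the last vertex of $S$. In line~\ref{l:take} of $\repel$, one rear pebble moves from the last vertex of $S$ to $x$, so this multiset is initially $B\uplus\{x\}$. It is unchanged by removing the first edge of $S$, by prepending $P$ to $S$ or to $N_j$, and by swapping $S$ with $I_j$. Creating a chain replaces two copies of $\bot$ by a vertex. At the end of the run, $S$ is the empty trail at $y'$. Hence,
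\[
B'\uplus\{y'\}=B^+\uplus\{x\},
\]
where $B^+$ arises from $B$ by replacing some copies of $\bot$ by vertices. Sum $\rho'(\cdot,v)$ over both sides. The inequality follows because $\rho'\leq\rho$ and $\rho'(\cdot,v)\leq W=\rho(\bot,v)$.

If no chain is created, then $B^+=B$. So $y'$ equals $x$ or the old location of a rear pebble, and it reaches $x$.
\end{proof}

When a pebble $u_j$ moves, a task may acquire a start vertex that is not on the run. We account for such vertices in advance. Call an edge of $N_j$ \emph{marked} if no earlier edge of $N_j$ starts in $R(s_j)$. Let $X$ be the set of start vertices of all marked edges and of all non-empty trails $I_j$.

\begin{lemma}\label{lem:marked}
\begin{enumerate}[a)]
\item Just before every selection, $X\cap R(y)$ is the set of start vertices of the tasks among which the algorithm selects.
\item In every step, all vertices of $X'\setminus X$ lie on the run.
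\end{enumerate}
\end{lemma}

\begin{proof}
a) The first edge of a task $N_j^*$ is marked, so every task starts in $X$. Conversely, if a marked edge of $N_j$ starts in $R(y)\subseteq R(s_j)$, then it is the first edge of $N_j^*$.

b) Suppose that $I_j'$ is non-empty. If chain $j$ took part in a swap during the run, then $t_j'$ lies on the run. Otherwise, $I_j'=I_j$ and $t_j'\in X$.

Now let $e$ be a marked edge of $N_j'$ that was not explored by the run. Then chain $j$ existed at the beginning of the step, and $N_j'$ arises from $N_j$ by possibly removing a suffix and prepending edges of the run. So $e$ lies on $N_j$, and all its predecessors on $N_j$ also precede it on $N_j'$. None of them starts in $R'(s_j)\supseteq R(s_j)$. Hence, $e$ was already marked.
\end{proof}

\subsection{Potentials for the front pebbles}

For a front pebble $p$, let $F_p(v):=F(v)-\rho(p,v)$. This is the sum of the distances from the other $4d-1$ pebbles to $v$. We define the potential of $p$ by
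\[
\Phi_p:=\begin{cases}\max\{F_p(v): v\in X\cap R(p)\}&\text{if }p\neq\bot,\\ 4dW&\text{if }p=\bot.\end{cases}
\]
Potentials are only evaluated just before a selection. At such a time $x\in X\cap R(p)$ for all $p\neq\bot$, so the maximum exists. We have $0\leq\Phi_p\leq4dW$.

We will show that, up to an error of
\[
\eps_p:=\lambda+4d\,(L+\Delta_p)
\]
per step, no potential increases, and that each relocation is paid for by the pebble at which the preceding run started. The factor $d^2$ in Theorem~\ref{thm:main} arises because there are $2d$ potentials, each with range and total error $O(dW)$.

\begin{lemma}\label{lem:monotone}
Consider a step, a front pebble $p\neq\bot$, and a vertex $v\in X'\cap R'(p')$. Then
\begin{equation}\label{eq:monotone}
F'_p(v)\leq\Phi_p+\rho'(x,v)-\rho'(y',v)+\lambda+(4d-1)(L+\Delta_p).
\end{equation}
Moreover, every front pebble satisfies $\Phi_p'\leq\Phi_p+\eps_p$.
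\end{lemma}

\begin{proof}
Summing \eqref{eq:front} over the front pebbles other than $p$ and adding Lemma~\ref{lem:rear}, we obtain
\begin{equation}\label{eq:pointwise}
F_p'(z)\leq F_p(z)+\lambda+\rho'(x,z)-\rho'(y',z)\qquad\text{for all }z\in V.
\end{equation}
If $v\in X\cap R(p)$, then $F_p(v)\leq\Phi_p$, and \eqref{eq:monotone} follows by taking $z=v$.

Otherwise, Lemma~\ref{lem:marked}b shows that $v$ lies on the run or in $R'(p')\setminus R(p)$. By Lemma~\ref{lem:near}b, we have $\rho'(x,v)\leq L+\Delta_p$. Apply the triangle inequality to each summand of $F'_p$, and then use \eqref{eq:pointwise} with $z=x\in X\cap R(p)$. This gives
\[
F_p'(v)\leq F_p'(x)+(4d-1)\rho'(x,v)\leq\Phi_p+\lambda-\rho'(y',x)+(4d-1)(L+\Delta_p).
\]
Since $-\rho'(y',x)\leq\rho'(x,v)-\rho'(y',v)$, we again obtain \eqref{eq:monotone}.

The last claim is trivial for $p=\bot$. For $p\neq\bot$, it follows from \eqref{eq:monotone} because $\rho'(x,v)-\rho'(y',v)\leq\rho'(x,y')\leq L$.
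\end{proof}

The next lemma is the core of the proof and the only place where the selection rule is used. Inequality \eqref{eq:monotone} is strong for vertices far from $y'$, while the selection rule gives a strong bound for vertices close to $y'$. When we add the two bounds, the distance from $y'$ cancels.

\begin{lemma}\label{lem:pay}
Consider a step in which no chain is created, and let $c$ be a front pebble located at $x$ at the beginning of the step. Then
\[
\rho'(y',x')\leq F'(x')-F(x)+2(\Phi_c-\Phi_c')+\eps_c .
\]
\end{lemma}

\begin{proof}
Choose $v\in X'\cap R'(c')$ with $F_c'(v)=\Phi_c'$. By Lemmas~\ref{lem:near}a and~\ref{lem:rear}, we have $R'(c')=R'(x)\subseteq R'(y')$. By Lemma~\ref{lem:marked}a, a task starting at $v$ is therefore available at the next selection. Since the algorithm selects a task starting at $x'$,
\[
F'(v)-\rho'(y',v)\leq F'(x')-\rho'(y',x').
\]
With $\Phi_c'=F'(v)-\rho'(c',v)$, this becomes
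\begin{equation}\label{eq:rule}
\Phi_c'\leq F'(x')-\rho'(y',x')+\rho'(y',v)-\rho'(c',v).
\end{equation}
Adding \eqref{eq:rule} to \eqref{eq:monotone} for $p=c$ yields
\[
2\Phi_c'\leq\Phi_c+F'(x')-\rho'(y',x')+\rho'(x,v)-\rho'(c',v)+\lambda+(4d-1)(L+\Delta_c).
\]
By Lemma~\ref{lem:near}c, we have $\rho'(x,v)-\rho'(c',v)\leq\rho'(x,c')\leq L+\Delta_c$. Consequently,
\[
\rho'(y',x')\leq F'(x')+\Phi_c-2\Phi_c'+\eps_c .
\]
Finally, $F(x)=F_c(x)\leq\Phi_c$ because $c$ is located at $x$. Adding $\Phi_c-F(x)\geq0$ to the right-hand side completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every step, let
\[
D:=\sum_{\text{front pebbles }p}(\Phi_p-\Phi_p'+\eps_p).
\]
All summands are non-negative by Lemma~\ref{lem:monotone}. Since every task starts at a front pebble, Lemma~\ref{lem:pay} shows that each step in which no chain is created satisfies
\begin{equation}\label{eq:step}
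\rho'(y',x')\leq F'(x')-F(x)+2D.
\end{equation}
By Lemma~\ref{lem:chains}, there are at most $d$ other steps. For these, \eqref{eq:step} holds after adding $(4d+1)W$ to the right-hand side, because $\rho'(y',x')\leq W$, $F(x)\leq4dW$, and $F'(x')\geq0$.

We now sum over all steps. The terms $F'(x')-F(x)$ telescope to at most $4dW$. For each of the $2d$ front pebbles, the terms $\Phi_p-\Phi_p'$ telescope to at most $4dW$, and \eqref{eq:budgets} gives
\[
\sum_{\text{steps}}\eps_p\leq2W+4d\,(2W+W)=(12d+2)W.
\]
Thus, $\sum_{\text{steps}}D\leq2d\,(16d+2)W$, and the relocations other than the first cost
\[
\sum_{\text{steps}}\rho'(y',x')\leq4dW+4d\,(16d+2)W+d\,(4d+1)W=(68d^2+13d)W.
\]
The first relocation and the final return to $r$ cost at most $W$ each. The runs cost at most $2W$ by Lemma~\ref{lem:correct}. The total is at most $(68d^2+13d+4)W$.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

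We now prove Theorem~\ref{thm:lower}. The adversary grows a tree from whose leaves the agent can get back only along one long path. To keep the deficiency small, it attaches new leaves to parts of the tree that have stopped growing.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k:=\lfloor d/9\rfloor$ and $\ell:=m-5k^2-k$. Since $m\geq81k^2$, we have $\ell\geq m/2$. The graph contains a path of $\ell$ edges from a vertex $s$ to the start vertex $r$. It also contains an ordered tree that is directed away from $r$ and otherwise disjoint from the path. The tree has levels $1,\dots,k$ with $3k$ vertices each. Initially, only level $1$ exists, and it consists of the children of $r$.

A tree vertex other than $r$ is \emph{open} until the adversary fixes its outgoing edges. It then becomes either a \emph{branching vertex} with three children or a \emph{leaf} with a single outgoing non-tree edge. A tree vertex other than $r$ is \emph{alive} if it is open or has an open descendant, and \emph{dead} otherwise. Dead vertices stay dead. To \emph{close} an open vertex, the adversary makes it a leaf whose edge leads to an already dead branching vertex of in-degree less than $3$. If there is no such vertex, the edge leads to $s$.

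The construction has $k$ rounds. At the beginning of round $i$, the open vertices are those of level $i$. Whenever the agent arrives at an open vertex, the adversary closes it. After $k$ such arrivals, the round ends as follows. If $i=k$, all remaining open vertices are closed. If $i<k$, the adversary splits the remaining $2k$ open vertices into a left and a right half, and keeps a half with the smaller number of branching ancestors. It closes the other half and then gives three open children to every vertex it kept. The outgoing edges of each vertex are fixed by the time of its first visit, so all answers are consistent with the final graph.

\emph{The graph.} There are $3k^2$ tree edges and $2k(k-1)+3k$ leaves, so the total number of edges is $5k^2+k+\ell=m$. The edge of a leaf leads to $s$ or to an ancestor of a leaf that was closed earlier. By induction, there is a path from every leaf to $s$. Hence, the final graph is strongly connected.

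\emph{The deficiency.} Let $A_i$ be the number of alive branching vertices at the beginning of round $i$, so that $A_1=0$. The descendants of a vertex form an interval within each level. Thus, a branching vertex with descendants in both halves is an ancestor of the rightmost vertex of the left half, and there are at most $k$ of these. It follows that
\[
A_{i+1}\leq\frac{A_i+k}{2}+k,
\]
and so $A_i\leq3k$ for all $i$. In particular, at most $3k$ branching vertices are alive whenever a vertex is closed.

Consider the moment just before the last edge into $s$ is added. All dead branching vertices have in-degree $3$. Therefore, apart from $s$, only $r$ and the alive branching vertices have more outgoing than incoming edges. This gives
\[
\indeg(s)-\outdeg(s)=\sum_{v\neq s}\bigl(\outdeg(v)-\indeg(v)\bigr)\leq(3k-1)+2\cdot3k=9k-1 .
\]
In the final graph, every vertex $v\neq s$ has $\indeg(v)\leq\outdeg(v)$. So the deficiency is at most $9k\leq d$.

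\emph{The cost.} Open vertices are unvisited, so the agent must complete all rounds, and it arrives at an open vertex $k^2$ times. Each time, this vertex becomes dead. Edges starting at dead vertices lead only to dead vertices or to $s$. Hence, the agent must traverse the path from $s$ to $r$ before it can arrive at another open vertex or end its tour. Its cost is at least $k^2\ell\geq k^2m/2$.
\end{proof}

\section{Open problems}

The main remaining question is the optimal competitive ratio in the model of Deng and Papadimitriou. Theorem~\ref{thm:lower} and \eqref{eq:opt} give $\Omega(d)$, and Corollary~\ref{cor:ratio} gives $O(d^2)$. By Corollary~\ref{cor:tight}, a ratio of $o(d^2)$ cannot be proved from the estimate $\opt(G)\geq W$ alone. Such a proof would have to account for the edges that an optimal tour repeats.

The adversary in Section~\ref{sec:lower} is adaptive. We do not know whether a randomized algorithm can achieve an expected cost of $o(d^2m)$ against an oblivious adversary. In view of the undirected results in~\cite{BDHS}, it would also be interesting to know whether $o(d^2m)$ traversals suffice when the underlying undirected graph excludes a fixed minor.

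\end{document}
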